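\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\mathbf{x}}

\title{Primitive Sets and the Geometric Sieve on Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Ekedahl's geometric sieve to the integer zeros of any nonsingular system of $R$ forms of degree $d$ in $n\ge 2^{d+1}d^4R^3\log_2 d$ variables: a random zero is unlikely to reduce, modulo any large prime, into a given subvariety of codimension two. The bound on $n$ does not depend on the subvariety. Browning and Heath-Brown had proved such a sieve for one quadratic form. It follows that $m<n$ random zeros form a primitive set with limiting probability an Euler product, that the same is true for coprimality of polynomial values, and that the split case of Loughran's conjecture on locally soluble fibres holds over these complete intersections.
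\end{abstract}

\maketitle

\section{Introduction}

Two random integers are coprime with probability $1/\zeta(2)$, and Nymann \cite{Nym} showed that for $n$ integers the answer is $1/\zeta(n)$. Call $m$ vectors in $\Z^n$ a \emph{primitive set} if they are part of a basis of $\Z^n$, that is, if the $m\times m$ minors of their matrix have no common factor. Elizalde and Woods \cite{EW} proved that $m<n$ vectors from a large box are primitive with probability tending to $1/[\zeta(n)\cdots\zeta(n-m+1)]$. Each of these answers is a product of one probability for each prime, and the difficulty is to show that very large primes do not contribute.

The general tool for this is the \emph{geometric sieve} of Ekedahl \cite{Eke}, developed further by Poonen \cite{Poo} and Bhargava \cite{Bha}. It says that if $Z$ has codimension two in affine space, then the integer points that reduce into $Z$ modulo some prime $p>M$ have upper density tending to $0$ as $M\to\infty$.

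Much less is known when the random points must satisfy an equation. Browning and Heath-Brown \cite{BHB} proved a geometric sieve for the zeros of a quadratic form of rank at least five. Cao and Huang \cite{CH} treated affine quadrics, and Huang \cite{Hua} treated split toric varieties. To our knowledge, the sieve has not been established on general hypersurfaces of any degree $d\ge3$, or on general intersections of two quadrics, however many variables are allowed.

In this paper we prove it in every degree. Let $F=(F_1,\dots,F_R)$ be integer forms of degree $d\ge2$ in $n$ variables. We assume that $F$ is \emph{nonsingular}, meaning that its Jacobian has rank $R$ at each nonzero complex zero. Let $X\subset\mathbb{A}^n$ be the variety $F=0$, and let $X(B)$ be the set of its integer points with $|x|\le B$, where $|\cdot|$ is the maximum norm.

\begin{theorem}\label{main}
Let $F$ be nonsingular, with
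\[
n\ge 2^{d+1}d^4R^3\log_2 d .
\]
Let $m\ge1$, and let $g=(g_i)$ be a finite list of integer polynomials in $mn$ variables whose common zero set $Z$ on $X^m$ has codimension at least two in $X^m$. Then, for $M\ge2$,
\[
\limsup_{B\to\infty}
\frac{\#\{\x\in X(B)^m:\ \text{some prime $p>M$ divides every $g_i(\x)$}\}}{B^{m(n-dR)}}
\ll \frac1{M\log M},
\]
where the implied constant depends only on $F$, $m$ and $g$.
\end{theorem}

In the two corollaries, $F$ is as in the theorem and has a nonzero solution over $\R$ and over every $\Q_p$. Then $|X(B)|$ has order $B^{n-dR}$, by Birch's theorem \cite{Bir}.

\begin{corollary}\label{prim}
Choose $\x$ uniformly from $X(B)^m$. As $B\to\infty$, the probability that the $g_i(\x)$ have no common factor tends to $\prod_p\pi_p$. Here $\pi_p=1-O(p^{-2})$ is the limit, as $h\to\infty$, of the proportion of $m$-tuples of solutions of $F\equiv0\pmod{p^h}$ at which $p$ does not divide all the $g_i$.

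In particular, if $m<n$, then the probability that $m$ random points of $X(B)$ form a primitive set tends to $\prod_p\pi_p$, where $\pi_p$ is the corresponding probability of linear independence modulo $p$.
\end{corollary}

A scheme over a field is \emph{split} if it has a geometrically integral open subscheme. Let $\mathbf X\subset\mathbb P^{n-1}$ be the projective variety $F=0$.

\begin{corollary}\label{els}
Let $V$ be a smooth, projective, geometrically integral variety over $\Q$ with points over all completions of $\Q$. Let $V\to\mathbf X$ be a dominant morphism whose generic fibre is geometrically integral and whose fibres over points of codimension one are split. Order $\mathbf X(\Q)$ by height. Then the proportion of points whose fibre is everywhere locally soluble exists, and is a positive product of local densities.
\end{corollary}

This is a case of a conjecture of Loughran \cite[Conjecture 1.7]{Lou}, previously proved over projective spaces \cite{BBL}, quadrics \cite{BHB} and split toric varieties \cite{Hua}. Theorem \ref{main} also gives a counting form of the purity of strong approximation asked about by Wittenberg \cite[Question 2.11]{Wit}. Purity itself, which concerns the existence of points, was recently proved for smooth complete intersections of large dimension by Zhang \cite{Zha}, using conics.

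Some lower bound on $n$ is necessary, since the sieve fails on $x_1x_2=x_3x_4$ (see \cite{BHB}). Our bound exceeds the one under which Birch counts $X(B)$ by a factor $O(Rd^3\log d)$. For one cubic form it reads $n\ge2055$. We obtain no rate of convergence in $B$, and for one quadratic form the range in \cite{BHB} is much better.

Ekedahl's proof covers a box by parallel lines and takes a resultant on each line. Lines will not serve here: for even $d$, the hypersurface $x_1^d+\dots+x_{n-1}^d=x_n^d$ contains no real projective line. We show that almost every point of $X(B)$ lies on many polynomial curves in $X$ of a fixed degree $k\le(d!)^R$. A curve may lie entirely in $Z$ modulo a large prime, but then its leading coefficient is a much smaller point of $X$ with a similar defect, and we can descend.

Section 2 gives this argument in full, assuming four estimates. Section 3 counts the curves by the circle method, with a number of variables that grows only like $\log k$. Applying Birch's theorem directly would need order $k^2$; for related counts, see Brandes \cite{Bra} on linear spaces and Browning and Yamagishi \cite{BY} on rational surfaces over finite fields. Section 4 shows that the curves cover almost all points. It uses Koll\'ar's idea \cite{Kol} of smoothing a union of conjugate curves over a local field, and a variance argument of the kind used for random equations in \cite{BLS}. Section 5 deduces the corollaries.

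\section{Outline of the proof}

If $F$ has no nonzero solution over some completion of $\Q$, then $X(B)=\{0\}$ and Theorem \ref{main} is trivial. So we assume that such solutions exist. The variety $X$ is geometrically irreducible of dimension $n-R$. Let $V^*\subset\C^n$ be the cone on which the Jacobian of $F$ has rank less than $R$. It meets $X$ only at the origin, so
\begin{equation}\label{Vstar}
\dim V^*\le R .
\end{equation}

Given $k\ge1$, a \emph{curve} is a polynomial $\gamma(t)=x+y_1t+\dots+y_kt^k$, with vector coefficients, such that $F(\gamma(t))=0$ identically. Write $y=(y_1,\dots,y_k)$, and let $H(x,y)$ list the $Rdk$ coefficients of $t,\dots,t^{dk}$ in $F(\gamma(t))$. Put $Y_0=X$ and
\[
Y_1=\{F(x)=H(x,y)=0\},\qquad Y_2=\{F(x)=H(x,y)=H(x,y')=0\}.
\]
Thus $Y_1$ is the space of curves, and $Y_2$ is the space of pairs of curves with the same initial point. The variety $Y_j$ is defined by $r_j=R(1+jdk)$ forms of degree $d$ in $N_j=n(1+jk)$ variables.

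Let $Y_j(B,T)$ be the set of integer points of $Y_j$ with $|x|\le B$ and $|y_i|,|y_i'|\le BT^{-i}$ for all $i$. Its expected order of magnitude is
\[
E_j=E_j(B,T)=B^{N_j-dr_j}T^{-jw},\qquad\text{where } w=\tfrac12k(N_1-dr_1).
\]
Note that
\begin{equation}\label{ident}
E_0E_2=E_1^2\qquad\text{and}\qquad E_1(BT^{-k},T^{-1})=E_1(B,T).
\end{equation}
We regard an $m$-tuple $\Gamma$ of curves as one curve in $X^m$. A prime is \emph{bad} for $\x$ if it divides every $g_i(\x)$. The next lemma collects the four estimates, which are proved in Sections 3 and 4.

\begin{lemma}\label{four}
There are $k\ge1$ and $\tau_0,\delta>0$, depending only on $F$, such that the following hold as $B\to\infty$ with $B^{-\tau_0}\le T\le B^{\tau_0}$, for every list $g$ as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] $|Y_j(B,T)|\ll E_j$ for $j=0,1,2$.
\item[(b)] Uniformly in the prime $p$, the number of $\x\in X(B)^m$ for which $p$ is bad is $O\big((p^{-2}+p^{mn+1}B^{-\delta})E_0^m\big)$.
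\item[(c)] Only $o(E_1^m)$ tuples $\Gamma\in Y_1(B,T)^m$ have $\Gamma(t)\in Z$ for some $t\in\C$.
\item[(d)] For each $\epsilon>0$ there is $c>0$ such that, for large $B$, all but $\epsilon E_0$ points of $X(B)$ are the initial point of at least $cE_1/E_0$ curves in $Y_1(B,T)$.
\end{enumerate}
\end{lemma}

Let $A_g(B,\eta)$ be the set of $\x\in X(B)^m$ that have a bad prime $p>B^\eta$. If $\eta=\delta/(mn+3)$, then (b) shows that the primes $M<p\le B^\eta$ contribute $O(1/(M\log M))+o(1)$ to the ratio in Theorem \ref{main}. It therefore suffices to prove that
\begin{equation}\label{goal}
|A_g(B,\eta)|=o(E_0^m)
\end{equation}
for every $\eta>0$.

Let $\mathfrak a$ be the ideal generated over $\Q$ by the $g_i$ and the equations of $X^m$. Adding to the list an integer polynomial from $\mathfrak a$ has no effect on whether a large prime is bad. Hence we may assume that the top degree homogeneous parts $g_i^*$ of the $g_i$ generate the ideal of top degree parts of $\mathfrak a$. Their zero set then lies in $X^m$ and has the same dimension as $Z$. So the list $g^*=(g_i^*)$ also satisfies the hypothesis of the theorem. Fix $\tau>0$ with $\tau<\tau_0(1-k\tau)$.

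\begin{lemma}\label{descent}
Suppose that both $g$ and $g^*$ satisfy the hypothesis of Theorem \ref{main}. If \eqref{goal} holds for $g^*$ and $(1+k\tau)\eta$, then it holds for $g$ and $\eta$.
\end{lemma}

\begin{proof}
Put $T=B^\tau$, $B_1=2^{k+1}B$ and $B'=B_1T^{-k}$, and write $E_j$ for $E_j(B,T)$. Let
\[
A=A_g(B,\eta),\qquad A'=A_{g^*}\big(B',(1+k\tau)\eta\big).
\]
For large $B$ we have $(B')^{(1+k\tau)\eta}\le B^\eta$ and $T\le (B')^{\tau_0}$. Call $\Gamma\in Y_1(B_1,T)^m$ \emph{exceptional} if it meets $Z$ over $\C$, or if its coefficient of $t^k$ lies in $A'$.

\medskip
\noindent\emph{Claim 1: There are $o(E_1^m)$ exceptional tuples.}

Those that meet $Z$ are covered by (c). The reversal $\gamma(t)\mapsto t^k\gamma(1/t)$ is a bijection from $Y_1(B_1,T)$ to $Y_1(B',T^{-1})$, and it takes the coefficient of $t^k$ to the initial point. By the Cauchy--Schwarz inequality, the number of tuples whose coefficient of $t^k$ is in $A'$ is at most
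\[
|A'|^{1/2}\,|Y_2(B',T^{-1})|^{m/2}.
\]
By the hypothesis on $A'$, together with (a) and \eqref{ident}, this is $o(E_1^m)$.

\medskip
\noindent\emph{Claim 2: If $\Gamma$ is not exceptional, then $\Gamma(s)\in A$ for only $O(1+TB^{-\eta})$ integers $1\le s\le T$.}

The polynomials $f_i(t)=g_i(\Gamma(t))$ have bounded degree, integer coefficients of size $B^{O(1)}$, and no common complex root. Thus $\sum a_if_i=1$ for some $a_i\in\Q[t]$ of bounded degree. By Cramer's rule, the ideal that the $f_i$ generate in $\Z[t]$ contains a nonzero integer of size $B^{O(1)}$. Any prime that is bad for some $\Gamma(s)$ divides this integer, so only $O(1/\eta)$ such primes exceed $B^\eta$.

Let $p$ be one of them, and let $\mathbf y\in X(B')^m$ be the coefficient of $t^k$ in $\Gamma$. The coefficient of $t^{k\deg g_i}$ in $f_i$ is $g_i^*(\mathbf y)$. Since $\mathbf y\notin A'$, some $f_i$ is nonzero modulo $p$. Hence $p$ is bad for $\Gamma(s)$ for only $O(1+T/p)$ values of $s$, and the claim follows.

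\medskip
By the two claims and (a), the number of pairs $(\Gamma,s)$ with $\Gamma\in Y_1(B_1,T)^m$, $1\le s\le T$ and $\Gamma(s)\in A$ is $o(TE_1^m)$. Now suppose that $\Gamma\in Y_1(B,T)^m$ has $\Gamma(0)\in A$. For each $1\le s\le T$, the binomial theorem shows that $\Gamma(t-s)$ lies in $Y_1(B_1,T)^m$, and this shifted tuple takes the value $\Gamma(0)$ at $t=s$. So each such $\Gamma$ gives $\lfloor T\rfloor$ pairs, and different $\Gamma$ give different pairs. Therefore only $o(E_1^m)$ tuples in $Y_1(B,T)^m$ have their initial point in $A$.

On the other hand, by (a) and (d), all but $O(\epsilon E_0^m)$ points of $A$ are the initial point of at least $(cE_1/E_0)^m$ tuples. Thus $|A|\le O(\epsilon E_0^m)+o(E_0^m)$ for every $\epsilon>0$.
\end{proof}

Suppose that $\eta$ exceeds the degree of every $g_i^*$. For large $B$, each point of $A_{g^*}(B,\eta)$ is then a common zero of the $g_i^*$. Every prime is bad for such a point, so (b), applied with an arbitrarily large fixed $p$, gives \eqref{goal} for $g^*$ and $\eta$. Since $(g^*)^*=g^*$, finitely many applications of Lemma \ref{descent} give \eqref{goal} for $g^*$ and any given $\eta>0$. One more application gives it for $g$. This proves Theorem \ref{main}, subject to Lemma \ref{four}.

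\section{Error estimates}

In this section $k\ge1$ is any integer with
\begin{equation}\label{krange}
n\ge2^{d+1}d^3R^2\log_2(2k).
\end{equation}
Fix $j$, write $N=N_j$ and $r=r_j$, and let $G=(G_1,\dots,G_r)$ be the forms defining $Y_j$. The case $j=0$ is the same as the case $j=1$, $k=0$, and we treat it that way in Lemmas \ref{relations} and \ref{minor}.

Write $e(x)=e^{2\pi ix}$, and let $\|\cdot\|$ denote distance to the nearest integer. For a box $\mathcal B\subset[-1,1]^N$, a vector $\omega\in\R^N$ and a large number $P$, put
\[
S(\alpha)=\sum_{z\in P\mathcal B\cap\Z^N}e\big(\alpha\cdot G(z)+\omega\cdot z\big),\qquad \alpha\in(\R/\Z)^r .
\]
All of our estimates are uniform in $\mathcal B$ and $\omega$.

For a form $f$ of degree $d$, let $\tilde f(h_1,\dots,h_d)$ be the multilinear form obtained by differencing $d$ times. We quote Weyl's inequality in the form of \cite[Lemmas 2.1--2.4]{Bir}. The linear term $\omega\cdot z$ disappears in the differencing.

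\begin{lemma}[Birch]\label{weyl}
Let $u,\epsilon>0$ and $0<\theta\le1$, and suppose that $|S(\alpha)|\ge P^{N-u}$. Then there are $\gg P^{(d-1)N\theta-2^{d-1}u-\epsilon}$ tuples $h_1,\dots,h_{d-1}\in\Z^N$ with $|h_i|\le P^\theta$ such that
\[
\|\alpha\cdot\tilde G(h_1,\dots,h_{d-1},\mathbf e)\|\le P^{-d+(d-1)\theta}
\]
for every standard basis vector $\mathbf e$.
\end{lemma}

We will confine the $h_i$ to polynomials with $L$ consecutive coefficients. A small $L$ yields many relations satisfied by $\alpha$, and a large $L$ yields more accurate ones.

\begin{lemma}\label{relations}
Let $1\le L\le k+1$ be an integer, let $u>0$, and put $\kappa=2^{d-1}u/(n-2R)$. For large $P$ there is a family of $O(P^{jd(d-1)^2R^2\kappa})$ subsets of $\Z^r$ with these properties.
\begin{enumerate}
\item Each subset consists of vectors of size $O(P^{d\kappa/L})$, and spans a subspace of codimension at most $jd(d-1)R(L-1)$.
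\item If $|S(\alpha)|\ge P^{N-u}$, then $\|\alpha\cdot b\|\ll P^{-d+d\kappa/L}$ for all $b$ in one of the subsets.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\kappa>L$, the standard basis alone will do. So assume that $\theta=\kappa/L\le1$, and suppose first that $j=1$. Identify $\Z^N$ with the elements of $\Z[t]^n$ of degree at most $k$, and $\Z^r$ with the elements of $\Z[t]^R$ of degree at most $dk$. Then $G(\gamma)=F(\gamma)$. Put $D=(d-1)(L-1)$, and let $|S(\alpha)|\ge P^{N-u}$.

\medskip
\noindent\emph{Claim: Let $s=i(k+1-L)$, where $0\le i\le d-1$. There are $R$ vectors $\psi\in\Z[t]^R$, independent over $\Q(t)$, of degree at most $D$ and with coefficients $O(P^{(d-1)\theta})$, such that}
\begin{equation}\label{rel}
\|\alpha\cdot t^{s+l}\psi\|\ll P^{-d+(d-1)\theta}\qquad(0\le l\le k).
\end{equation}

Write $s=s_1+\dots+s_{d-1}$ with each $s_i\in\{0,k+1-L\}$. Start with the tuples given by Lemma \ref{weyl}. For each choice of $h_2,\dots,h_{d-1}$, a proportion $\gg P^{-(N-nL)\theta}$ of the admissible $h_1$ agree in all coefficients except those of $t^{s_1},\dots,t^{s_1+L-1}$. Subtract one of these $h_1$ from all of them. By linearity, this at most doubles the bounds in Lemma \ref{weyl}. Then do the same for $h_2,\dots,h_{d-1}$ in turn. We obtain
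\begin{equation}\label{many}
\gg P^{(d-1)nL\theta-2^{d-1}u-\epsilon}
\end{equation}
tuples $h_i=t^{s_i}f_i$, where $\deg f_i<L$ and the coefficients are $O(P^\theta)$. For each of them, \eqref{rel} holds for all $n$ vectors
\[
\psi_\nu=\tilde F(f_1,\dots,f_{d-1},\mathbf e_\nu)\in\Z[t]^R,
\]
as we see by taking $\mathbf e=t^l\mathbf e_\nu$. Here $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis of $\Z^n$.

Let $\mathcal V\subset(\C^n)^{d-1}$ be the cone of tuples $(x_1,\dots,x_{d-1})$ for which the vectors $\tilde F(x_1,\dots,x_{d-1},\mathbf e_\nu)$ do not span $\C^R$. It meets the diagonal in $V^*$, so $\dim\mathcal V\le(d-2)n+R$ by \eqref{Vstar}. If the $\psi_\nu$ have rank less than $R$ over $\Q(t)$, then the values of $(f_1,\dots,f_{d-1})$ at $t=1,\dots,L$ are integer points of $\mathcal V$ of size $O(P^\theta)$. These values determine the $f_i$, so this happens for only
\[
O\big(P^{(d-1)nL\theta-(n-R)L\theta}\big)
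\]
tuples. Since $(n-R)L\theta=(n-R)\kappa>2^{d-1}u$, this is less than \eqref{many} when $\epsilon$ is small. The claim follows.

\medskip
For each $s$, the $R(k+1)$ vectors $t^{s+l}\psi$ are independent over $\Q$. They span a subspace of codimension $RD$ in the space of vectors supported on the degrees from $s$ to $s+k+D$. As $s$ takes its $d$ values, these ranges of degrees cover exactly $0,\dots,dk$. So all the vectors together span a subspace of codimension at most $dRD$ in $\Q^r$. They are determined by $dR^2$ polynomials, each with $D+1\le(d-1)L$ coefficients of size $O(P^{(d-1)\theta})$. This leaves $O(P^{d(d-1)^2R^2\kappa})$ possibilities, as required.

If $j=2$, run the same argument with the $y'$ coordinates of the $h_i$ and of $\mathbf e$ set to zero, and again with the $y$ coordinates set to zero. The subtraction step permits this. Since $H(x,0)=0$, each restriction is the system for $j=1$. The two resulting copies of $\Q^{r_1}$ together span $\Q^{r_2}$. Taking the union of the two sets of relations at most doubles the codimension, and squares the number of possibilities.
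\end{proof}

Let $\mathcal D(Q)$ be the set of $(\beta,\xi)\in\R^r\times(\Q/\Z)^r$ such that $|\beta|$ and the order of $\xi$ are both at most $Q$. The \emph{major arcs} $\mathfrak M(\Delta)$ consist of the points $\xi+P^{-d}\beta$ with $(\beta,\xi)\in\mathcal D(P^\Delta)$. The \emph{minor arcs} $\mathfrak m(\Delta)$ are their complement in $(\R/\Z)^r$.

\begin{lemma}\label{minor}
For each $\Delta>0$ there is $\delta>0$ such that
\[
\int_{\mathfrak m(\Delta)}|S(\alpha)|\,d\alpha\ll P^{N-dr-\delta}.
\]
\end{lemma}

\begin{proof}
We first show that, for each fixed $u>0$,
\begin{equation}\label{level}
\operatorname{meas}\{\alpha:|S(\alpha)|\ge P^{N-u}\}\ll P^{-dr+\lambda u},
\qquad \lambda=\frac{n-4R}{n-2R}<1 .
\end{equation}
Let $I=\lfloor\log_2k\rfloor$, or $I=0$ if $k=0$, so that $k+1\le2^{I+1}$. Apply Lemma \ref{relations} for $L=1,2,4,\dots,2^I$, and fix one subset from each of these $I+1$ families.

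Put $c=jd(d-1)R$. We build a basis of $\Q^r$ from the fixed subsets, starting with $L=2^I$ and working down. At stage $L$ we add vectors from the corresponding subset until we have $\max\{0,r-c(L-1)\}$ independent vectors. This is possible by the bound on the codimension. The first stage uses at most $r\le 2^{I+1}jdR$ vectors, and each later stage $L$ uses at most $cL$.

If $b_1,\dots,b_r$ are independent integer vectors, then $\alpha\mapsto(\alpha\cdot b_i)_i$ preserves Haar measure on the torus. So the $\alpha$ that satisfy the relations in the fixed subsets have measure $O(P^{-dr+\sigma})$, where
\[
\sigma=d\kappa\,(2jdR+Ic)\le j(I+1)d^3R\kappa .
\]
Summing over the choices of subsets, we may replace $\lambda u$ in \eqref{level} by
\[
j(I+1)\big(d^3R+d(d-1)^2R^2\big)\kappa\le 2(I+1)(2d^3R^2-R)\,\frac{2^{d-1}u}{n-2R}.
\]
By \eqref{krange}, the right side is at most $\lambda u$. This proves \eqref{level}.

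Next take $L=1$ in Lemma \ref{relations}. If $|S(\alpha)|\ge P^{N-u}$, there are $r$ independent integer vectors $b$ of size $O(P^{d\kappa})$ with $\|\alpha\cdot b\|\ll P^{-d+d\kappa}$. By Cramer's rule, $\alpha\in\mathfrak M(\Delta)$ provided that $rd\kappa<\Delta$ and $P$ is large. Hence there is $u_0>0$ such that $|S(\alpha)|<P^{N-u_0}$ on $\mathfrak m(\Delta)$. Divide the range $u_0\le u\le dr+1$ into steps of length $\epsilon$, and apply \eqref{level} at each step. The integral is
\[
\ll P^{N-dr-(1-\lambda)u_0+\epsilon}+P^{N-dr-1},
\]
which suffices if $\epsilon$ is small.
\end{proof}

Let $\Omega^N=[-1,1]^N\times\widehat\Z^N$, with the product of Lebesgue measure and Haar probability measure. Write its points as $z=(z_\infty,z_f)$. A \emph{cell} of modulus $q$ is a set $C=\mathcal B\times(a+q\widehat\Z^N)$. Define
\[
\Theta_C(\beta,\xi)=\int_Ce\big(\beta\cdot G(z_\infty)+\xi\cdot G(z_f)\big)\,dz .
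\]
We integrate over $(\beta,\xi)$ with respect to Lebesgue measure times counting measure. Thus $\int\Theta_C$ is the usual singular integral times the singular series. As in \cite{RM}, the convergence of both follows from the minor arc bound.

\begin{lemma}\label{count}
There is $\delta>0$ such that, uniformly over cells $C$ of modulus $q$, the function $\Theta_C$ is integrable and
\[
\#\{z\in Y_j(\Z):(z/P,z)\in C\}=P^{N-dr}\Big(\int\Theta_C+O(qP^{-\delta})\Big).
\]
\end{lemma}

\begin{proof}
The count is the integral over the torus of
\[
S_C(\alpha)=\sum_{(z/P,z)\in C}e(\alpha\cdot G(z)).
\]
Detecting the congruence by characters writes $S_C$ as an average of sums $S$ multiplied by roots of unity. So Lemma \ref{minor} holds for $S_C$, uniformly in $C$.

Take $\Delta=1/(2r+4)$. For large $P$, distinct pairs $(\beta,\xi)\in\mathcal D(P^\Delta)$ give distinct points of the torus. For such a pair, split $S_C$ into residue classes modulo $q$ times the order of $\xi$, and compare each piece with an integral. This gives
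\[
S_C(\xi+P^{-d}\beta)=P^N\Theta_C(\beta,\xi)+O(qP^{N-1+2\Delta}).
\]
Since $\mathcal D(P^\Delta)$ has measure $O(P^{(2r+1)\Delta})$, the error term contributes $O(qP^{N-dr-\Delta})$ to the integral over $\mathfrak M(\Delta)$.

It remains to bound the tail of $\int|\Theta_C|$. Given a large $Q$, apply the same approximation with $P^\Delta=Q^2$. The pairs in $\mathcal D(Q^2)\setminus\mathcal D(Q)$ give points of $\mathfrak m(\Delta/2)$. Lemma \ref{minor} therefore yields
\[
\int_{\mathcal D(Q^2)\setminus\mathcal D(Q)}|\Theta_C|\ll qQ^{-\delta'}
\]
for some $\delta'>0$. Summing over $Q,Q^2,Q^4,\dots$ gives the same bound for the integral outside $\mathcal D(Q)$, and the lemma follows.
\end{proof}

We now express the main term as a measure. For a positive integer $\ell$ and $u\in\R\times\widehat\Z$, let
\[
K_\ell(u)=\ell\exp(-\pi\ell^2u_\infty^2)\cdot\ell!\,\mathbf 1[u_f\in\ell!\,\widehat\Z].
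\]
The Fourier transform of $K_\ell$, a function on $\R\times\Q/\Z$, has values in $[0,1]$ and tends pointwise to $1$. For a vector $u$, let $K_\ell(u)$ be the product over its coordinates. Embed $Y_j(B,T)$ in $\Omega^{N}$ by the map $\iota$ whose real part has coordinates $x/B$, $T^iy_i/B$, $T^iy'_i/B$, and whose finite part is the point itself.

\begin{lemma}\label{measure}
There are a finite measure $\mu_j$ on $\Omega^{N_j}$ and numbers $\tau_0,\delta>0$ with the following properties.
\begin{enumerate}
\item The measures $\prod_iK_{\ell_i}(G_i(z))\,dz$ converge weakly to $\mu_j$ as $\min_i\ell_i\to\infty$.
\item As $B\to\infty$ with $B^{-\tau_0}\le T\le B^{\tau_0}$, the counting measure on $\iota(Y_j(B,T))$, divided by $E_j$, converges weakly to $\mu_j$. On a residue class modulo $q$ it differs from $\mu_j$ by $O(qB^{-\delta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fourier inversion and dominated convergence, the measures in (1) give a cell $C$ a mass tending to $\int\Theta_C$.

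For (2), put $P=B\max\{1,T^{-k}\}$. The condition $\iota(z)\in C$ says that $(z/P,z)\in C'$, where the cell $C'$ comes from $C$ by multiplying the real $x$ coordinates by $B/P$ and the real $y_i,y_i'$ coordinates by $(B/P)T^{-i}$. This substitution multiplies each coefficient of $t^s$ in $F(\gamma(t))$ by $(B/P)^dT^{-s}$. We have
\[
n\sum_{i=1}^ki-R\sum_{s=1}^{dk}s=w,
\]
so changing variables in $z_\infty$ and $\beta$ gives
\[
\int\Theta_{C'}=(B/P)^{N-dr}T^{-jw}\int\Theta_C .
\]
If $\tau_0$ is small enough, Lemma \ref{count} now shows that the measure in (2) gives $C$ the mass $\int\Theta_C+O(qB^{-\delta})$, with a smaller $\delta$.

Every continuous function on $\Omega^N$ is a uniform limit of linear combinations of indicators of cells. So both families have a weak limit, and it is the same. Residue classes are open and closed, so this limit gives each of them the mass $\int\Theta_C$.
\end{proof}

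We record three facts about these measures.

First, $\Theta_C$ and $K_\ell$ are products over the places $v$ of $\Q$. By absolute convergence, $\mu_j$ is the product of local measures $\mu_{j,v}$, each the weak limit of the $v$-components of the measures in (1). Let $\sigma_{j,v}$ be their total masses, and let $\Theta(\xi)$ be the average of $e(\xi\cdot G)$ over $\widehat\Z^N$. Then $\sum_\xi|\Theta(\xi)|<\infty$. The sum of $\Theta(\xi)$ over the $\xi$ of $p$-power order is $\sigma_{j,p}$, and the sum over the $\xi$ with $p\xi=0$ is $p^{r-N}|Y_j(\F_p)|$. Hence
\begin{equation}\label{local}
\sum_p|\sigma_{j,p}-1|<\infty,\qquad |Y_j(\F_p)|=(1+o(1))\,p^{N_j-r_j}\quad(p\to\infty).
\end{equation}

Second, consider a point of $Y_j$ in $(-1,1)^N$ or $\Z_p^N$ at which the Jacobian of $G$ has rank $r$. Using the $G_i$ as part of a coordinate system, we see that near this point $\mu_{j,v}$ has a positive continuous density on the manifold $Y_j(\Q_v)$. In particular $\sigma_{0,v}>0$ for all $v$, so $\mu_0\ne0$. By Hensel's lemma, the residue class of a point of $Y_j(\F_p)$ with Jacobian of rank $r$ has $\mu_{j,p}$-mass $p^{r-N}$.

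Third, homogeneity gives $\mu_{0,p}(p^h\Z_p^n)=p^{-h(n-dR)}\sigma_{0,p}$, and similarly for small real cubes about the origin. So the origin has measure zero. Away from the origin, $\mu_{0,v}$ is bounded by a measure with continuous density on the manifold $X(\Q_v)\setminus\{0\}$. Thus every proper subvariety of $X$ has $\mu_{0,v}$-measure zero.

\begin{proof}[Proof of Lemma \ref{four}(a) and (b), for any $k$ satisfying \eqref{krange}]
Part (a) is immediate from Lemma \ref{measure}. In (b) we may assume that $p$ is large and at most $B^\delta$, since otherwise (a) suffices. Then every nonzero point of $X(\F_p)$ is nonsingular, and $|Z(\F_p)|\ll p^{m(n-R)-2}$. The classes in $Z(\F_p)$ whose $m$ components are all nonzero therefore have total $\mu_0^m$-mass $O(p^{-2})$. The classes with a zero component have total mass $O(p^{-(n-dR)})$. There are at most $p^{mn}$ classes, and the error in each is $O(pB^{-\delta})$.
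\end{proof}

\section{Covering by curves}

We now choose $k$ so that curves pass through the general point of $X$ over every completion of $\Q$.

\begin{lemma}\label{comb}
There are an integer $1\le k\le(d!)^R$ and a dense open subset $X^\circ\subset X\setminus\{0\}$ with the following property. If $K$ is $\R$ or $\Q_p$ and $x\in X^\circ(K)$, then there are arbitrarily small $y\in K^{kn}$ such that $H(x,y)=0$ and $\partial H/\partial y$ has rank $Rdk$.
\end{lemma}

\begin{proof}
Write $F(x+su)=\sum_{i=0}^ds^i\Phi_i(x,u)$. Let $\Lambda\subset\mathbb A^{2n}$ be defined by the $r=R(d+1)$ components of $\Phi_0,\dots,\Phi_d$.

\medskip
\noindent\emph{Claim 1: Over a general $x\in X$ there is a point of $\Lambda$ at which the derivative of $(\Phi_1,\dots,\Phi_d)$ with respect to $u$ has rank $Rd$.}

Consider a nontrivial combination $\sum_ic_i\cdot\Phi_i$, with $c_i\in\C^R$. On the subspace $u=\lambda x$ it equals $\big(\sum_i\binom di\lambda^ic_i\big)\cdot F(x)$, and we can choose $\lambda$ to make the bracket nonzero. By \eqref{Vstar}, the cone of critical points of the combination meets this subspace in dimension at most $R$. So that cone has dimension at most $n+R$. Letting the combination vary, we find that the Jacobian of the $r$ forms has full rank outside a set of dimension at most $n+R+r-1<2n-r$.

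Every component of $\Lambda$ has dimension at least $2n-r$, so the Jacobian has full rank at its general point. The projection $\Lambda\to X$ is onto, as we may take $u=0$, so some component dominates $X$. By generic smoothness, the projection is a submersion at a general point of that component. The kernel of its derivative has dimension $(2n-r)-(n-R)=n-Rd$, which proves the claim.

\medskip
Work now over the function field $\Q(X)$, with $x$ the generic point. The points $u$ as in Claim 1 form a nonempty smooth variety of dimension $n-Rd$. Cut it with $n-Rd$ general affine hyperplanes. By B\'ezout's theorem, we get a point over an extension of some degree $k\le(d!)^R$. Write this extension as $\Q(X)[t]/(\chi)$, with $\chi$ monic of degree $k$, and write the point as a vector $u_0(t)$ of polynomials of degree less than $k$. The map
\begin{equation}\label{digits}
u\longmapsto\big(\Phi_i(x,u)\bmod\chi\big)_{1\le i\le d},
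\end{equation}
defined on vectors of polynomials of degree less than $k$, vanishes at $u_0$ and has surjective derivative there. Let $X^\circ$ be a dense open set on which the coefficients of $\chi$ and $u_0$ are regular and this derivative remains surjective. Specialize to $x\in X^\circ(K)$.

\medskip
\noindent\emph{Claim 2: For small $\epsilon\ne0$ in $K$, the map $u\mapsto F(\chi x+\epsilon u)$, with values in the vectors of polynomials of degree less than $dk$, has a zero at which its derivative is surjective.}

Since $F(x)=0$, we have
\[
F(\chi x+\epsilon u)=\sum_{i=1}^d\epsilon^i\chi^{d-i}\Phi_i(x,u).
\]
Expand this in base $\chi$ as $\sum_{i=1}^d\chi^{d-i}A_i(\epsilon,u)$, with $\deg A_i<k$. Only the terms with index at least $i$ contribute to $A_i$. Hence $\epsilon^{-i}A_i$ is polynomial in $\epsilon$ and the coefficients of $u$, and at $\epsilon=0$ it equals $\Phi_i(x,u)\bmod\chi$. The system $\epsilon^{-i}A_i=0$ is thus a perturbation of \eqref{digits}, and the implicit function theorem over $K$ proves the claim.

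\medskip
For fixed $\epsilon\neq0$, the map $u\mapsto\chi x+\epsilon u$ is an affine isomorphism onto the polynomials of degree at most $k$ whose coefficient of $t^k$ is $x$. Reversing the order of the coefficients gives $y$ with $H(x,y)=0$ and $\partial H/\partial y$ of full rank. Replacing $t$ by a small nonzero multiple of $t$ makes $y$ as small as we wish.
\end{proof}

Fix this $k$. Since $2k\le(2\cdot d!)^R\le d^{dR}$, the hypothesis of Theorem \ref{main} implies \eqref{krange}, so Section 3 applies. Let $\ev$ be the map that sends a curve, or a tuple of curves, to its initial point.

\begin{proof}[Proof of Lemma \ref{four}(c)]
Each component of $Y_j$ has dimension at least $N_j-r_j$. Apply the Lang--Weil estimate at large primes that split completely in a number field over which all the components are defined. Comparing with \eqref{local}, we see that $Y_j$ is geometrically irreducible of dimension $N_j-r_j$.

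Suppose that $\ev^{-1}(Z)\subset Y_1^m$ had a component $U$ of codimension at most one. The pairs in $U\times U$ with a common initial point would form a subset of $Y_2^m$ of dimension at least
\[
2\dim U-\dim Z\ge2\dim Y_1^m-\dim X^m=\dim Y_2^m .
\]
By irreducibility, every point of $Y_2^m$ would have its initial point in $Z$, which the constant curves show to be false. So $\ev^{-1}(Z)$ has codimension at least two. The tuples that meet $Z$ are obtained from $\ev^{-1}(Z)$ by the one-parameter family of shifts of $t$. They therefore lie in a proper closed subset $W\subset Y_1^m$ defined over $\Q$.

By Lemma \ref{comb}, the Jacobian of the equations of $Y_1$ has full rank somewhere on $Y_1$. So we may enlarge $W$ to contain all tuples where this fails for some component. As $p\to\infty$, there are $(1+o(1))p^{m(N_1-r_1)}$ points of $Y_1^m(\F_p)$ outside $W$, and the class of each has $\mu_{1,p}^m$-mass $p^{-m(N_1-r_1)}$. The total mass is $\sigma_{1,p}^m=1+o(1)$. So the classes in $W(\F_p)$ have mass tending to $0$. Apply Lemma \ref{measure} with $p$ fixed, and then let $p\to\infty$.
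\end{proof}

\begin{proof}[Proof of Lemma \ref{four}(d)]
Define continuous functions on $\Omega^n$ by
\[
\rho_\ell(x)=\int_{\Omega^{kn}}K_\ell(H(x,y))\,dy,
\]
and let $\Sigma$ be the total mass of $\mu_2$.

\medskip
\noindent\emph{Claim 1: There is $\rho\in L^2(\mu_0)$ with $\ev_*\mu_1=\rho\mu_0$ and $\int\rho^2\,d\mu_0=\Sigma$.}

By Lemma \ref{measure}(1) for $j=0$,
\[
\int\rho_\ell\rho_{\ell'}\,d\mu_0=\lim_{\ell_0\to\infty}\int_{\Omega^{N_2}}K_{\ell_0}(F(x))\,K_\ell(H(x,y))\,K_{\ell'}(H(x,y')) .
\]
By the same lemma for $j=2$, this tends to $\Sigma$ as $\ell,\ell'\to\infty$. Hence $(\rho_\ell)$ is a Cauchy sequence in $L^2(\mu_0)$, and its limit $\rho$ has $\int\rho^2\,d\mu_0=\Sigma$. Similarly, for continuous $\phi$ on $\Omega^n$, the lemma for $j=1$ gives
\[
\int\phi\circ\ev\,d\mu_1=\lim_{\ell\to\infty}\int\phi\rho_\ell\,d\mu_0=\int\phi\rho\,d\mu_0 .
\]

\medskip
\noindent\emph{Claim 2: $\rho>0$ almost everywhere with respect to $\mu_0$.}

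Fix a place $v$. For $\mu_{0,v}$-almost every $x$, we have $x\in X^\circ(\Q_v)$, and $x$ is interior to the cube if $v=\infty$. For such $x$, Lemma \ref{comb} gives a point $(x,y)$ near which $\mu_{1,v}$ has positive continuous density and $\ev$ is a submersion onto $X(\Q_v)$. By Fubini's theorem, a null set for $\ev_*\mu_{1,v}$ is null for $\mu_{0,v}$ near $x$. Thus $\mu_{0,v}$ is absolutely continuous with respect to $\ev_*\mu_{1,v}$.

In particular every $\sigma_{1,v}$ is positive, and $\mu_1\ne0$ by \eqref{local}. Taking marginals in Claim 1 gives absolute continuity in the other direction. So $\mu_{0,v}$ and $\ev_*\mu_{1,v}$ are equivalent for each $v$. Kakutani's theorem \cite{Kak} states that two countable products of probability measures, with equivalent corresponding factors, are either equivalent or mutually singular. After normalization it applies to $\mu_0$ and $\ev_*\mu_1$, and Claim 1 rules out singularity. This proves Claim 2.

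\medskip
Let $\mu_{0,B}$ be the counting measure on $\iota(X(B))$ divided by $E_0$. Let $f_B(x)$ be the number of curves in $Y_1(B,T)$ with initial point $x$, divided by $E_1/E_0$. By Lemma \ref{measure}(2), \eqref{ident} and Claim 1,
\[
\int f_B^2\,d\mu_{0,B}=\frac{|Y_2(B,T)|}{E_2}\to\int\rho^2\,d\mu_0,
\qquad
\int f_B\phi\,d\mu_{0,B}\to\int\rho\phi\,d\mu_0
\]
for every continuous $\phi$. Expanding the square, we obtain
\begin{equation}\label{variance}
\int(f_B-\phi)^2\,d\mu_{0,B}\to\int(\rho-\phi)^2\,d\mu_0 .
\end{equation}

Given $\epsilon>0$, use Claim 2 to choose $c>0$ with $\mu_0(\rho\le3c)<\epsilon/3$. Then choose a continuous $\phi$ with $\int(\rho-\phi)^2\,d\mu_0<c^2\epsilon/3$. By Chebyshev's inequality, the closed set $\{\phi\le2c\}$ has $\mu_0$-measure less than $2\epsilon/3$. By weak convergence, the same holds for $\mu_{0,B}$ when $B$ is large. By \eqref{variance}, we also have $\mu_{0,B}(|f_B-\phi|>c)<\epsilon/3$ for large $B$. Therefore $\mu_{0,B}(f_B<c)<\epsilon$, which is (d).
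\end{proof}

All four parts of Lemma \ref{four} are now established, and with them Theorem \ref{main}.

\section{Proofs of the corollaries}

Let $\nu_v=\mu_{0,v}/\sigma_{0,v}$. For each place $v$, let $U_v$ be a Borel set of $m$-tuples of points of $X$, in $[-1,1]^n$ or $\Z_p^n$, whose boundary in $X(\Q_v)^m$ has measure zero. Suppose that, for all large $p$, the set $U_p$ contains every tuple for which $p$ is not bad. Then, for $\x$ uniform in $X(B)^m$,
\begin{equation}\label{product}
\mathrm{Prob}\big(\x/B\in U_\infty\text{ and }\x\in U_p\text{ for all }p\big)\longrightarrow\prod_v\nu_v^m(U_v).
\end{equation}
Indeed, Lemma \ref{measure} gives this when only $\infty$ and the primes $p\le M$ are tested. By Theorem \ref{main}, the other primes change the limiting probability by $O(1/M)$. The proof of Lemma \ref{four}(b) shows that $\nu_p^m(U_p)=1-O(p^{-2})$. So the product is positive whenever all its factors are.

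\begin{proof}[Proof of Corollary \ref{prim}]
The first assertion is \eqref{product}, with no real condition and with $U_p$ the set of tuples for which $p$ is not bad.

For the second, let $g$ list the $m\times m$ minors. We must check that the linearly dependent tuples have codimension at least two in $X^m$. The variety $X$ is a complete intersection of dimension at least four that is singular only at its vertex. By Grothendieck's theorem \cite[XI, 3.14]{SGA}, its coordinate ring over $\C$ is a unique factorization domain. Since $d\ge2$, two independent linear forms remain independent in this graded ring, and so they are nonassociate primes. Hence every linear subspace of codimension two meets $X$ in codimension two.

In a dependent tuple $(x_1,\dots,x_m)$, some $x_i$ lies in the span of its predecessors, which has dimension at most $m-1\le n-2$. When the other components are fixed, $x_i$ is thus confined to a subset of $X$ of codimension at least two, as required.
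\end{proof}

\begin{proof}[Proof of Corollary \ref{els}]
We use the following consequence of splitness, the Lang--Weil estimate and Hensel's lemma, from \cite[Section 3]{BBL}. There is a closed subset $\mathbf Z\subset\mathbf X$ of codimension at least two such that, for all large $p$, each point of $\mathbf X(\Q_p)$ whose reduction lies outside $\mathbf Z$ lifts to $V(\Q_p)$.

Take $m=1$, and let $Z$ be the cone over $\mathbf Z$, including the origin. Let $U_p$ be the set of primitive vectors in $X(\Z_p)$ whose class lifts to $V(\Q_p)$. Let $U_\infty$ be the set of nonzero real points in the cube whose class lifts to $V(\R)$. These sets are semialgebraic, by the theorems of Tarski--Seidenberg and Macintyre. So their boundaries lie in proper subvarieties of $X$ and have measure zero.

Since $V$ is smooth and $V(\Q_v)$ is nonempty, $V(\Q_v)$ is Zariski dense in $V$. It therefore contains a point at which $V\to\mathbf X$ is smooth. Thus $U_v$ has nonempty interior and positive measure. Apply \eqref{product}, and divide by the corresponding limit in which only primitivity is imposed. Each rational point of $\mathbf X$ is represented by exactly two primitive vectors, so the quotient is the required proportion.
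\end{proof}

\end{document}
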